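\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Universal Minimal Flows and the Two-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two-sphere is not the universal minimal flow of any
group which acts on it transitively. Equivalently, it is not a coset
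space $G/H$ with $H$ extremely amenable. We also show, without
assuming transitivity, that the sphere is not the universal minimal
flow of any topological group which is path connected, locally path
connected, or coarsely bounded. The last class contains all Roelcke
precompact groups. The proofs play the Euler class of the sphere
against a chain of continua preserved by the stabilizer of a generic
point.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the problem of which compact metrizable spaces
can be the universal minimal flow $M(G)$ of a topological group $G$.
Compact metrizable groups are their own universal minimal flows.
Pestov showed that the circle is also the universal minimal flow of
its group of orientation preserving homeomorphisms \cite{pestov}. The
Cantor set occurs for many automorphism groups \cite{kpt}, and the
Hilbert cube occurs in the guise of the Poulsen simplex \cite{bllm}.
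A basic open case is the sphere $S^2$; for the surrounding questions
see \cite[Section 11]{kpt} and \cite[Section 7]{jz}. Our goal is to
answer the question for $S^2$, in the negative, for all transitive
actions, for all path connected or locally path connected groups, and
for all coarsely bounded groups. This is Theorem \ref{thm:main}. We
do not settle the question for every topological group, and Remark
\ref{rem:left} describes the case which remains.

The closest earlier results concern large groups of homeomorphisms.
Uspenskij proved that the action on an infinite universal minimal flow
is never $3$-transitive \cite{uspenskij}, which rules out the full
homeomorphism group of the sphere. His tool, the space of maximal
chains, was developed further in \cite{gtz} and \cite{bcv}, and we
will use it too. The winding of chains appears as an obstruction, to
a different property, in \cite{bcv}. Our difficulty is that the group
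is not given. To deal with this we use the structure theory of
metrizable universal minimal flows \cite{bmt,mnt}, together with the
Euler class of a group acting on the plane, as studied in
\cite{calegari}.

The argument is arranged in four sections. Section \ref{sec:stab}
collects what we need about the stabilizer $H$ of a generic point. In
Section \ref{sec:euler} we show that a certain central extension of
$H$ cannot split, even up to bounded error. In Section
\ref{sec:continua} we deduce that an $H$-invariant chain of continua
consists of nowhere dense sets which spiral around the generic point.
In Section \ref{sec:equi} we show that these spirals force a
neighborhood of the identity in $H$ to be equicontinuous at that
point, and we derive the main theorem.

\section{Generic Stabilizers}
\label{sec:stab}

We start by fixing terminology. A {\em $G$-flow} is a nonempty compact
Hausdorff space with a continuous action of $G$. The universal minimal
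flow $M(G)$ is the unique minimal $G$-flow which admits a continuous
equivariant map to every $G$-flow. The group is {\em extremely
amenable} if every $G$-flow has a fixed point. We will once use the
greatest ambit of $G$. This is a $G$-flow containing $G$ as a dense
orbit, in which two subsets $A,B\subset G$ have disjoint closures
whenever $VA\cap B=\emptyset$ for some neighborhood $V$ of the
identity.

Our main outside ingredient combines \cite[Theorem 1.2]{mnt} with the
main result of \cite{bmt}.

\begin{theorem}
\label{thm:structure}
Suppose $G$ is a Polish group and $M(G)$ is metrizable. Then there is
a point $x\in M(G)$ with comeagre orbit $O$ and extremely amenable
stabilizer $H$ such that $gH\mapsto gx$ identifies $M(G)$ with the
completion of $G/H$ in the quotient of the right uniformity. In
particular:
\begin{enumerate}
\item For each neighborhood $V$ of the identity there is $\delta>0$
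such that $z'\in Vz$ whenever $z,z'\in O$ are at distance less than
$\delta$.
\item Each $H$-fixed point of a $G$-flow is the image of $x$ under a
continuous equivariant map from $M(G)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:standing}
The following assumptions are in force for the whole paper. Let
$X=\C\cup\{\infty\}$ with the spherical metric $\rho$, and suppose
that $X$ is the universal minimal flow of a topological group $G_0$.
Let $G$ be the closure of the image of $G_0$ in the Polish group
$\Homeo(X)$. Any $G$-flow is a $G_0$-flow, and a continuous
$G_0$-equivariant map between $G$-flows is $G$-equivariant. Hence
$X=M(G)$. We take $x$, $O$ and $H$ from Theorem \ref{thm:structure}
and choose coordinates so that $x=\infty$. These assumptions survive
conjugation by a translation, so we may move the origin of $\C$ when
it is convenient. Since $X$ is connected it cannot map onto a flow
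with two points, and therefore $G$ preserves orientation.

We write $\|g\|=\sup_z\rho(gz,z)$ and
$V_\eps=\{g\in G:\|g\|<\eps\}$. These sets are symmetric and
$V_\eps V_\eta\subset V_{\eps+\eta}$. A statement holds ``for small
$u$'' if it holds on some neighborhood of the identity.
\end{remark}

\begin{lemma}
\label{lem:charts}
For each $\eta>0$ there is a finite set $F\subset G$ such that
$O=FV_\eta\infty=V_\eta F\infty$.
\end{lemma}

\begin{proof}
Take $\delta$ from Theorem \ref{thm:structure}(a) for $V_\eta$. By
minimality, finitely many translates of the $\delta$-ball about
$\infty$ cover $X$, which gives the first equality. For the second,
enlarge $F$ until $F\infty$ is $\delta$-dense.
\end{proof}

The next construction is due to Uspenskij \cite{uspenskij}.

\begin{lemma}
\label{lem:chain}
There is a strictly increasing family of continua
$\{K_t\}_{t\in[0,1]}$, continuous in the Hausdorff metric, with
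$K_0=\{\infty\}$ and $K_1=X$, and a continuous action of $H$ on
$[0,1]$ by increasing homeomorphisms, such that $hK_t=K_{h\cdot t}$.
\end{lemma}

\begin{proof}
Consider the compact connected sets of subcontinua of $X$ which are
totally ordered by inclusion, with least element $\{\infty\}$ and
greatest element $X$. Each of them is an arc, and the closed balls
about $\infty$ provide one. They form a closed subset of the
hyperspace of the hyperspace of $X$, and hence an $H$-flow. Take a
fixed point and parametrize it.
\end{proof}

We fix such a chain and put $\Omega_t=X\setminus K_t$.

\section{The Euler Class}
\label{sec:euler}

The purpose of this section is to turn the fact that the sphere has
Euler number two into a statement about $H$. Angles will be measured
in full turns. Thus $r\in\R$ is an {\em argument} of $w\ne0$ if
$w=|w|e^{2\pi ir}$, and $\wind(\beta)$ is the change of a continuous
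argument along a path $\beta$ in $\C\setminus\{0\}$.

\begin{definition}
Let $\mcal{H}$ be the group of orientation preserving homeomorphisms
of $X$ fixing $\infty$. It acts on
$\mcal{C}=\{(a,b)\in\C^2:a\neq b\}$. A {\em lift} of $h\in\mcal{H}$ is
a pair $(h,r)$, where $r:\mcal{C}\to\R$ is a continuous argument of
\[
(a,b)\mapsto\frac{ha-hb}{a-b}.
\]
The lifts form a topological group $\widetilde{\mcal{H}}$ under
$(h,r)(h',r')=(hh',r\circ h'+r')$, where the functions $r$ carry the
compact-open topology.
\end{definition}

Lifts exist because $h$ acts trivially on $\pi_1(\mcal{C})=\Z$. Thus
$\widetilde{\mcal{H}}$ is a covering group of $\mcal{H}$ with central
kernel $\Z$, and we write $(h,r)+n=(h,r+n)$. A small $u\in\mcal{H}$
has a unique lift $\hat u=(u,r_u)$ with $|r_u(1,0)|<1/4$. We have
$r_u\to0$ uniformly on compact sets as $u\to1$, and
$\widehat{uv}=\hat u\hat v$ for small $u$ and $v$. The preimage of a
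subgroup $H_1\subset H$ is denoted $\widetilde H_1$.

\begin{prop}
\label{prop:nosplit}
If $N\geq3$ then there is no continuous homomorphism
$\chi:\widetilde H\to\Z/N\Z$ whose restriction to $\Z$ is the quotient
map.
\end{prop}

\begin{proof}
Suppose $\chi$ exists and let $L$ be its kernel. We will build a
continuous $N$th root of a map of degree two. Let $D_0=\{|z|<2\}$ and
$D_1=\{|z|>1/2\}\cup\{\infty\}$, and put
\[
m_{0,z}(w)=\frac1{w-z},\qquad m_{1,z}(w)=\frac{w}{1-w/z}.
\]
The M\"obius map $m_{i,z}$ takes $z$ to $\infty$ and depends
continuously on $z\in\overline{D_i}$. For $z\in D_0\cap D_1$ we have
\begin{equation}
\label{eq:transition}
A_z(w):=m_{1,z}m_{0,z}\inv(w)=-z-z^2w.
\end{equation}
Given $z\in O\cap D_i$, let $\Lambda_i(z)$ be the set of cosets
$\tilde kL$, where $\tilde k$ is a lift of $m_{i,z}g$ for some
$g\in G$ with $g\infty=z$. Any two such lifts differ on the right by
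an element of $\widetilde H$, so $\Z/N\Z$ acts freely and transitively
on $\Lambda_i(z)$. If $u\in G$ and $z'=uz\in D_i$, put
\[
u_i=m_{i,z'}\,u\,m_{i,z}\inv\in\mcal{H}.
\]
Then $u_i\to1$ as $u\to1$, uniformly in $z$, and left multiplication
by $\hat u_i$ is an equivariant bijection
$\Lambda_i(z)\to\Lambda_i(z')$.

We claim that for small $u$, independently of $z$, this bijection is
the identity whenever $uz=z$. Choose $\eta>0$ so that $\hat h\in L$
for all $h\in H\cap V_{3\eta}$. Shrink $\eta$ so that the closed
$3\eta$-balls about $0$, $1$ and $\infty$ are disjoint and the first
two have Euclidean diameter less than $1/10$. Take $F$ from Lemma
\ref{lem:charts}, write $z=gv\infty$ with $g\in F$ and $v\in V_\eta$,
and let $\tilde k=(k,r)$ be a lift of $k=m_{i,z}gv$. For small $u$,
\[
h:=k\inv u_ik=v\inv g\inv ugv\in H\cap V_{3\eta}.
\]
It is enough to show that $\tilde k\inv\hat u_i\tilde k=(h,r')$ equals
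$\hat h$. With $p=(1,0)$ we have
\[
r'(p)=r_{u_i}(kp)+r(p)-r(hp).
\]
The triple $(v\infty,v1,v0)$ lies in a fixed compact set of distinct
triples, so $kp$ lies in a compact subset of $\mcal{C}$ which does not
depend on $z$. Let $\gamma$ be the straight segment from $kp$ to
$u_ikp=khp$. For a path $(a,b)$ in $\mcal{C}$, write $\wind$ for the
winding of $a-b$. If $u$ is small then $\gamma$ lies in $\mcal{C}$ and
$r_{u_i}(kp)=\wind(\gamma)$. The definition of a lift gives
$r(hp)-r(p)=\wind(\gamma)-\wind(k\inv\gamma)$, and so
$r'(p)=\wind(k\inv\gamma)$. For small $u$ both coordinates of
$g\inv m_{i,z}\inv\gamma$ have diameter less than $\eta$. The
coordinates of $k\inv\gamma$ therefore stay within $3\eta$ of $1$ and
$0$. Hence $|r'(p)|<1/4$, which proves the claim.

By the claim and Theorem \ref{thm:structure}(a), there is $\delta>0$
such that for $z,z'\in O\cap D_i$ with $\rho(z,z')<\delta$ we get a
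bijection $\Lambda_i(z)\to\Lambda_i(z')$ which is independent of the
small element taking $z$ to $z'$. These bijections compose correctly
on sets of diameter less than $\delta$. Call a section of $\Lambda_i$
{\em parallel} if they preserve it. Cover $D_i$ by open sets $B_j$ of
diameter less than $\delta$ and pick a parallel section over each
$O\cap B_j$. On overlaps these sections differ by constants in
$\Z/N\Z$, and since $O$ is dense the constants form a \v Cech cocycle
on $D_i$. The associated principal $\Z/N\Z$-bundle is trivial because
$D_i$ is a disc. After correcting our sections by locally constant
functions on the $B_j$, we obtain a section $\lambda_i$ over
$O\cap D_i$ which is parallel near every point of $D_i$.

The lifts of $A_z$ are the pairs $(A_z,c)$ where the constant $c$ is
an argument of $-z^2$. For $z\in O\cap D_0\cap D_1$ there is a unique
such $c(z)\in\R/N\Z$ with
\[
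(A_z,c(z))\lambda_0(z)=\lambda_1(z).
\]
Fix $z_*\in D_0\cap D_1$ and a continuous argument $c_*$ of $-z^2$
near $z_*$. If $z,z'\in O$ are close to $z_*$ then $z'=uz$ for a small
$u$. The element
\[
(A_{z'},c_*(z'))\,\hat u_0\,(A_z,c_*(z))\inv
\]
is a lift of $u_1$ which is close to the identity, so it is
$\hat u_1$. Since $\lambda_0$ and $\lambda_1$ are parallel near $z_*$,
it follows that $c-c_*$ is constant on the points of $O$ near $z_*$.
Thus $c$ extends continuously to the annulus $D_0\cap D_1$. But then
$e^{2\pi ic(z)/N}$ is a continuous $N$th root of $-z^2$ on the unit
circle, and $N$ divides $2$.
\end{proof}

Proposition \ref{prop:nosplit} does not immediately contradict the
amenability of $H$, because the Euler class of a planar group can be
unbounded; see Bestvina's example in \cite{calegari}. Extreme
amenability does, however, let us exclude splittings with bounded
error.

\begin{corr}
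\label{cor:coarse}
Let $H_1$ be an open subgroup of $H$, let $C>0$, and let $N>2C+3$ be
prime. There is no function $\theta:\widetilde H_1\to\R/N\Z$ such that
\[
\theta(\tilde h+n)=\theta(\tilde h)+n
\quad\text{and}\quad
\dist\bigl(\theta(\hat u\tilde h),\theta(\tilde h)\bigr)\leq C
\]
for all $\tilde h\in\widetilde H_1$, all $n\in\Z$, and all $u$ in some
neighborhood $V\subset H_1$ of the identity.
\end{corr}

\begin{proof}
Given $\theta$, choose representatives $\tilde g_j$ of the right
cosets of $\widetilde H_1$ and put
$\theta(\tilde h\tilde g_j)=\theta(\tilde h)$. This reduces us to the
case $H_1=H$. The sets $B_k=\theta\inv([k,k+1))$, for $k\in\Z/N\Z$,
partition the group $\widetilde H/N\Z$. If $m=(N-1)/2$ then
$B_k+m=B_{k+m}$, and $\hat VB_k\cap B_{k+m}=\emptyset$ because
$m-1>C$. Hence the central element $m$ has no fixed point in the
greatest ambit $S$ of $\widetilde H/N\Z$. Since $N$ is prime,
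$\Z/N\Z$ acts freely on $S$. The quotient of $S$ by this action is an
$H$-flow and so has a fixed point. The action of $\widetilde H$ on the
fibre over that point defines a homomorphism which is forbidden by
Proposition \ref{prop:nosplit}.
\end{proof}

We will mostly produce $\theta$ from a choice of arguments near
$\infty$. Suppose $\alpha(w)$ is an argument of $w$ for each $w$ in
some subset of $\C\setminus\{0\}$. For small $u\in H$ put
\begin{equation}
\label{eq:psi}
\psi_u(w)=\alpha(uw)-\alpha(w)-r_u(w,0)
\end{equation}
wherever this is defined. It is an argument of $uw/(uw-u0)$, so that
\begin{equation}
\label{eq:quarter}
\dist(\psi_u(w),\Z)<1/4\quad\text{whenever $|uw|>|u0|$.}
\end{equation}

\begin{corr}
\label{cor:filter}
Let $\mcal{F}$ be a proper filter on $\C$ which contains the
complements of the bounded sets and is invariant under an open
subgroup $H_1$ of $H$. Let $\alpha$ be a choice of arguments on a
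member of $\mcal{F}$. Then there is no constant $C$ such that
$\{w:|\psi_u(w)|\leq C\}\in\mcal{F}$ for all small $u\in H_1$.
\end{corr}

\begin{proof}
Suppose $C>0$ is such a constant and take a prime $N>2C+3$. For
$\tilde h=(h,r)\in\widetilde H_1$, let $\theta(\tilde h)$ be the limit
in $\R/N\Z$ of $r(w,0)+\alpha(w)-\alpha(hw)$ along a fixed ultrafilter
containing $\mcal{F}$. Then $\theta(\hat u\tilde h)-\theta(\tilde h)$
is the limit of
\[
r_u(hw,h0)-r_u(hw,0)-\psi_u(hw).
\]
The difference of the first two terms tends to $0$ as $w\to\infty$, as
one sees by moving the second variable along the segment from $0$ to
$h0$. By invariance, $|\psi_u(hw)|\le C$ on a member of $\mcal{F}$.
This contradicts Corollary \ref{cor:coarse}.
\end{proof}

\section{Invariant Continua}
\label{sec:continua}

We now use these obstructions to find the shape of the chain
$\{K_t\}$. The first step is to show that $H$ really moves it.

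\begin{prop}
\label{prop:nofixed}
No open subgroup of $H$ preserves a continuum $K$ with
$\{\infty\}\subsetneq K\subsetneq X$. In particular, no point of
$(0,1)$ has an open stabilizer in $H$.
\end{prop}

\begin{proof}
Suppose otherwise and let $\Omega$ be a component of $X\setminus K$.
Then $\Omega$ is simply connected and its stabilizer $H_1$ is open in
$H$.

Assume first that $\Omega$ is bounded in $\C$. Fix
$p\in\partial\Omega$, a closed disc $\Delta\subset\Omega$ with center
$\omega$, and a continuous argument $\alpha$ of $w-p$ on $\Omega$. For
$\tilde h=(h,r)\in\widetilde H_1$ the function
\[
\alpha_{\tilde h}(w)=\alpha(h\inv w)+r(h\inv w,p)
\]
is a continuous argument of $w-hp$ on $\Omega$, so it varies by at
most $1/2$ on $\Delta$. Put
$\theta(\tilde h)=\alpha_{\tilde h}(\omega)$. Then
\[
\theta(\hat u\tilde h)=\alpha_{\tilde h}(u\inv\omega)
+r_u(u\inv\omega,hp).
\]
For small $u$ we have $u\inv\omega\in\Delta$ and $|r_u|\leq1/2$ on
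$\Delta\times\partial\Omega$. This contradicts Corollary
\ref{cor:coarse} with $C=1$.

Now assume that $\Omega$ is unbounded, and move the origin into
$\Omega$. Let $p$ be a point of $K\cap\C$ nearest to $0$, let $\gamma$
be the segment $[0,p)$, and let $B=\{|w|<|p|\}\subset\Omega$. The
continuum $K\cup\gamma$ joins $0$ to $\infty$, so there is a
continuous argument $\alpha$ on $\Omega\setminus\gamma$. It is bounded
on $B\setminus\gamma$. Let $T$ be the component of
$\Omega\cap\{\operatorname{Re}(w/p)>0\}$ containing
$\gamma\setminus\{0\}$. On $T\setminus\gamma$ the function $\alpha$
differs from a bounded argument by a locally constant function. Every
component of $T\setminus\gamma$ accumulates at a point of $\gamma$,
and therefore meets $B$. It follows that $\alpha$ is bounded on
$(B\cup T)\setminus\gamma$.

For small $u\in H_1$ both $u\gamma$ and $u\inv\gamma$ lie in
$B\cup T$. Put
\[
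\Sigma=\{|w|\le|p|/2\}\cup\gamma\cup u\inv\gamma.
\]
By \eqref{eq:quarter}, $\psi_u$ varies by at most $1/2$ on each
component of $\Omega\setminus\Sigma$. Such a component accumulates at
a point $w_0\in\Sigma$. For small $u$ we have
$|p|/2\leq|w_0|\leq2|p|$, and both $w_0$ and $uw_0$ lie in the open
set $B\cup T$. Hence all three terms of \eqref{eq:psi} are bounded
near $w_0$ by a constant independent of $u$ and $w_0$. So the $\psi_u$
are uniformly bounded on $\Omega\setminus\Sigma$. This contradicts
Corollary \ref{cor:filter} for the filter generated by the sets
$\Omega\cap\{|w|>R\}$.
\end{proof}

\begin{prop}
\label{prop:thin}
For every $t<1$ the set $\Omega_t$ is connected and dense.
\end{prop}

\begin{proof}
Suppose $w$ and $w'$ lie in different components of $\Omega_t$. The
set of $s$ for which they lie in a single component of $\Omega_s$ is
an interval $[0,s_0)$ with $0<s_0\leq t$. The number $s_0$ does not
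change when $w$ and $w'$ are moved slightly, and the corresponding
number for $hw$ and $hw'$ is $h\cdot s_0$. Thus $s_0$ has an open
stabilizer, contrary to Proposition \ref{prop:nofixed}. So each
$\Omega_t$ is connected.

Next suppose that $\Omega_t$ is bounded for some $t<1$. Then
$\bigcap_{s<1}\overline{\Omega_s}$ is a nonempty compact invariant
subset of $\C$, and it contains an $H$-fixed point $y$. Theorem
\ref{thm:structure}(b) gives an equivariant map $\sigma:X\to X$ with
$\sigma(\infty)=y$, which is onto by minimality. Let $s_1$ be the
least $s$ with $K_s\cap\sigma(K_s)\neq\emptyset$. Then $s_1>0$ and
$s_1$ is fixed by $H$. Moreover $s_1<1$, because $K_t$ has interior
and $\sigma(K_s)\to X$ as $s\to1$. This again contradicts Proposition
\ref{prop:nofixed}. Consequently the sets $\Omega_t\cap\{|w|>R\}$,
with $t<1$ and $R>0$, generate a proper $H$-invariant filter
$\mcal{F}_0$.

Finally, suppose that $K_t$ has interior for some $t<1$, and move the
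origin into this interior. Let $\alpha$ be a continuous argument on
$\Omega_t$ and fix $t'\in(t,1)$. For small $u\in H$ we have
$u\Omega_{t'}\subset\Omega_t$, and \eqref{eq:quarter} applies on all
of the connected set $\Omega_{t'}$. At any given point $\psi_u\to0$ as
$u\to1$. Hence $|\psi_u|<1/4$ on $\Omega_{t'}$ for small $u$, which
contradicts Corollary \ref{cor:filter} for $\mcal{F}_0$.
\end{proof}

\subsection{Spirals}

The last argument breaks down for a nowhere dense continuum, which may
contain a spiral winding infinitely often around a subcontinuum
through $\infty$. We will show that behavior of this kind must occur.
The following definition expresses its absence.

\begin{definition}
\label{def:unwound}
We say that $K_t$ is {\em unwound} if there are $q\in\C$, radii
$0<R<R'$, and $M>0$ with the following property. For every open set
$W\supset K_t$ there are a continuum $P\subset W$, containing $\infty$
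and meeting $\{|w-q|<R\}$, and a path $\gamma$ in $X\setminus\{q\}$,
such that:
\begin{enumerate}
\item $\gamma$ starts in $\{|w-q|\leq R\}$ and ends on its first
arrival at $\infty$,
\item $\gamma$ consists of a path disjoint from $P$ followed by a path
in $W$, and
\item the values which a continuous argument of $w-q$ along $\gamma$
takes at the times when $|w-q|\leq R'$ lie in an interval of length
$M$.
\end{enumerate}
\end{definition}

\begin{prop}
\label{prop:spiral}
If $0<t<1$ then $K_t$ is not unwound.
\end{prop}

\begin{proof}
Suppose that it is, and move the origin to $q$. We first show that
\begin{equation}
\label{eq:bound}
|\wind(\beta)|\leq M+3
\end{equation}
for every path $\beta$ in $\Omega_t\cap\{|w|\geq R\}$ whose endpoints
lie in $\{|w|\leq R'\}$.

Apply Definition \ref{def:unwound} with $W$ the complement of $\beta$.
Choose $R''>R'$ so that $\beta\subset\{|w|<R''\}$. Keep only the part
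of $\gamma$ from its last visit to $|w|=R$ until its next visit to
$|w|=R''$. We pass to the universal cover $\R\times[R,R'']$ of this
annulus, with the argument as first coordinate. The lifts of $\gamma$
are paths $\gamma_k$, for $k\in\Z$, which cross the strip from bottom
to top. For a suitable $c$, the part of $\gamma_k$ at height at most
$R'$ has first coordinate in $[c+k,c+k+M]$. If \eqref{eq:bound} fails
then two of these intervals lie strictly between the first coordinates
of the endpoints of a lift $\tilde\beta$ of $\beta$. Extend
$\tilde\beta$ outward by two horizontal rays. The extended path runs
from one end of the strip to the other, so it meets both of the
corresponding lifts $\gamma_k$. The rays do not meet them, so
$\tilde\beta$ does. Since $\beta$ misses $W$, these intersections
occur in the first of the two parts of $\gamma$. Thus $\beta$ and the
first part of $\gamma$ together contain a closed path in
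$\{|w|\geq R\}$ with nonzero winding number. This closed path misses
$P$, which is impossible because $P$ connects $\{|w|<R\}$ to $\infty$.
This proves \eqref{eq:bound}.

Now fix $t'\in(t,1)$ and $R_1\in(R,R')$. By Proposition
\ref{prop:thin}, for each $w\in\Omega_{t'}$ with $|w|>R_1$ we can
choose a path $\beta_w$ in $\Omega_{t'}\cap\{|z|\geq R_1\}$ from a
point $c_w$ of modulus $R_1$ to $w$. Let $\alpha(w)$ be
$\wind(\beta_w)$ plus the argument of $c_w$ in $[0,1)$. If $u\in H$ is
small then, for all such $w$, the path $u\beta_w$ lies in
$\Omega_t\cap\{|z|\geq R\}$ and starts in $\{|z|\le R'\}$. We may also
assume that $|u0|<R$ and $|r_u(c_w,0)|\leq1$. The winding of
$u\beta_w$ about $u0$ is
\[
\wind(\beta_w)+r_u(w,0)-r_u(c_w,0),
\]
and this differs from $\wind(u\beta_w)$ by at most $1/2$. When
$\alpha(uw)$ is also defined, we apply \eqref{eq:bound} to $u\beta_w$
followed by the reverse of $\beta_{uw}$ and get
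\[
|\wind(u\beta_w)-\wind(\beta_{uw})|\leq M+3.
\]
Altogether $|\psi_u|\leq M+6$ wherever $\psi_u$ is defined. Its domain
belongs to the filter $\mcal{F}_0$ from the proof of Proposition
\ref{prop:thin}, so we have contradicted Corollary \ref{cor:filter}.
\end{proof}

\section{Equicontinuity}
\label{sec:equi}

Spirals make the action rigid near $\infty$. To begin with, small
elements of $H$ cannot carry a point from outside the spirals
arbitrarily far into them.

\begin{lemma}
\label{lem:collapse}
For each $t\in(0,1)$ there is a neighborhood $V$ of the identity in
$H$ such that if $h_n\in V$, $y_n\to y$ and $h_ny_n\to\infty$, then
$y\in K_t$.
\end{lemma}

\begin{proof}
Fix $s\in(0,t)$ and move the origin into $K_s$. Choose a symmetric $V$
such that every $h\in V$ satisfies $h\Omega_t\subset\Omega_s$ and
$|hw-w|\leq1/10$ for $|w|\leq3$. Suppose $y\in\Omega_t$. By
Proposition \ref{prop:thin} there is a path in $\Omega_t$ from a point
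of modulus less than $1/2$ to $y$. For large $n$ we extend it by a
short segment to a path $\gamma_n$ in $\Omega_t$ ending at $y_n$. The
argument oscillates along $\gamma_n$ by at most some $M_0$ independent
of $n$.

Let $\gamma_n'$ be the part of $h_n\gamma_n$ after its last visit to
the unit circle. It misses $K_s$, and its preimage under $h_n$ lies in
$\{|w|\geq1/2\}$. On this region $h_nw/w$ has a continuous argument
whose absolute value is less than $1/4$ when $|w|\leq3$. Since
$|h_nw|\leq2$ implies $|w|\leq3$, the arguments along $\gamma_n'$ at
points of modulus at most $2$ lie in an interval of length $M_0+1$.
Follow $\gamma_n'$ by the radial ray from $h_ny_n$ to $\infty$. This
ray lies in any given neighborhood of $K_s$ once $n$ is large. Taking
$P=K_s$, $R=1$ and $R'=2$, we see that $K_s$ is unwound, contrary to
Proposition \ref{prop:spiral}.
\end{proof}

It remains possible that small elements contract a piece of the chain
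itself. We rule this out by moving the base point to the edge of the
piece being contracted.

\begin{theorem}
\label{thm:equi}
There is $\eps>0$ such that $H\cap V_\eps$ is equicontinuous at
$\infty$.
\end{theorem}

\begin{proof}
Fix $t\in(0,1)$ and choose $\eps_0$ so that Lemma \ref{lem:collapse}
holds for $H\cap V_{\eps_0}$. Choose $\eps<\eps_0/4$ so that the
closed $2\eps$-ball about $\infty$ is not all of $X$ and its
intersection with $O$ lies in $V_{\eps_0/4}\infty$. Suppose
$H\cap V_\eps$ is not equicontinuous at $\infty$. Then there are
$\delta>0$, elements $u_n\in H\cap V_\eps$, and closed discs $B_n$
about $\infty$ with radii tending to zero, such that the closed Jordan
domains $Q_n=u_nB_n$ satisfy
\[
\delta\leq d_n:=\max_{z\in Q_n}\rho(z,\infty)\leq2\eps.
\]
Let $b_n\in Q_n$ attain the maximum. Choose $a_n\in O\cap Q_n$ and a
path $\sigma_n$ in $Q_n$ from $b_n$ to $a_n$ of diameter less than
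$1/n$.

Pass to a subsequence along which $a_n$ converges, to $a\neq\infty$
say. By Theorem \ref{thm:structure}(a) we may assume that
$a_{n+1}=g_na_n$ for some $g_n\in G$ with $\|g_n\|<2^{-n}\eps_0/4$.
Choose $f_1\in V_{\eps_0/4}$ with $f_1\infty=a_1$ and put
$f_{n+1}=g_nf_n$. Then $f_n\infty=a_n$ and $\|f_n\|<\eps_0/2$, and
$f_n$ converges uniformly to a continuous surjection $f:X\to X$ with
$f(\infty)=a$.

Let $P_n=f_n\inv Q_n$, which is a continuum containing $\infty$. The
points $u_n\inv a_n\in O\cap B_n$ tend to $\infty$, so there are
$v_n\to1$ in $G$ with $v_nu_n\inv a_n=\infty$. For large $n$ the
element $h_n=v_nu_n\inv f_n$ lies in $H\cap V_{\eps_0}$, and
$h_nP_n=v_nB_n$ shrinks to $\infty$. By Lemma \ref{lem:collapse},
every neighborhood of $K_t$ contains $P_n$ for large $n$.

Passing to a further subsequence, the points $f_n\inv\infty\in P_n$
converge to some $q\in K_t$. We have $f(q)=\infty$, and so
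$q\neq\infty$. Choose $R'$ so that $f$ maps the disc
$\Delta=\{|w-q|\leq R'\}$ into the open $\delta/2$-ball about
$\infty$. The same is then true of $f_n$ for large $n$. Put $R=R'/2$,
and note that $P_n$ meets $\{|w-q|<R\}$ for large $n$. By Proposition
\ref{prop:thin} there is a path $\gamma_0$ in $\Omega_t$ from a point
of $\{|w-q|<R\}$ to a point $\omega$ with
$\rho(f(\omega),\infty)>2\eps$. For large $n$, join $f_n\omega$ to
$b_n$ by a path $\tau_n$ which lies in $\{z:\rho(z,\infty)>d_n\}$
except for its last point.

Consider the path which runs along $\gamma_0$, then $f_n\inv\tau_n$,
and then $f_n\inv\sigma_n$ until it first reaches $\infty$. For large
$n$ it is disjoint from $P_n$ until it arrives at $f_n\inv b_n$, and
from then on it lies in $P_n$. If $W$ is an open set containing $P_n$
then, by cutting the path just before $f_n\inv b_n$, we obtain
condition (b) of Definition \ref{def:unwound}. Since $\tau_n$ and
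$\sigma_n$ avoid the $\delta/2$-ball about $\infty$, the path meets
$\Delta$ only along the fixed piece $\gamma_0$. This gives condition
(c) with $M$ independent of $n$. Thus $K_t$ is unwound, contrary to
Proposition \ref{prop:spiral}.
\end{proof}

We will want this conclusion in a form which does not favor the base
point.

\begin{corr}
\label{cor:uniform}
There is $\eps_1>0$ such that $H\cap gV_{\eps_1}g'$ is equicontinuous
at $\infty$ for all $g,g'\in G$.
\end{corr}

\begin{proof}
Take $\eps$ from Theorem \ref{thm:equi} and a finite set $F$ with
$O=FV_{\eps/3}\infty$. Choose $\eps_1$ so that
$f\inv V_{2\eps_1}f\subset V_{\eps/3}$ for all $f\in F$. Write $g'=kh$
with $k\in FV_{\eps/3}$ and $h\in H$. If $h_0$ is any element of
$H\cap gV_{\eps_1}g'$ then this set is contained in
\[
h_0\bigl(H\cap(g')\inv V_{2\eps_1}g'\bigr)
\subset h_0h\inv(H\cap V_\eps)h.\qedhere
\]
\end{proof}

\subsection{Nonexistence}

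Following \cite{rosendal}, we call a topological group {\em coarsely
bounded} if for every neighborhood $V$ of the identity it equals
$(AV)^n$ for some finite set $A$ and some $n$. Every Roelcke
precompact group has this property. Here is our main result.

\begin{theorem}
\label{thm:main}
Suppose $G_0$ is a topological group whose universal minimal flow is
homeomorphic to $S^2$. Then
\begin{enumerate}
\item the action of $G_0$ on $M(G_0)$ is not transitive,
\item the path component of the identity in $G_0$ acts trivially on
$M(G_0)$, and
\item $G_0$ is not coarsely bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Remark \ref{rem:standing} and take $\eps_1$
from Corollary \ref{cor:uniform}.

Part {\bf (a)}: We show that $O\neq X$. Suppose that $O=X$. Let
$g_n\in V_{\eps_1/2}$ and $y_n\to y$, and assume that $g_ny$
converges. Write $y=g'\infty$ and $\lim g_ny=g\infty$. By Theorem
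\ref{thm:structure}(a) there are $v_n\to1$ with $v_ng_ny=g\infty$. For
large $n$ we have $g\inv v_ng_ng'\in H\cap g\inv V_{\eps_1}g'$, so
Corollary \ref{cor:uniform} gives $g_ny_n\to g\infty$. Thus the
symmetric set $V_{\eps_1/2}$ is equicontinuous on $X$. By the
Arzel\`a--Ascoli theorem $G$, and hence $H$, is locally compact. A
locally compact extremely amenable group is trivial by Veech's theorem
\cite{veech}. This contradicts Proposition \ref{prop:nofixed}.

Part {\bf (b)}: Suppose that the path component $G_a$ of the identity
in $G$ is nontrivial. Since $G_a$ is normal, its fixed point set is
closed and $G$-invariant, and hence empty. By compactness there is
$d>0$ such that every $G_a$-orbit has diameter greater than $d$. Let
$Y=G_a\infty$, which is path connected and $H$-invariant. Then $Y$
contains no simple closed curve of diameter less than $d/2$. Indeed,
the $G_a$-orbit of each point on the small side of such a curve would
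meet the curve. Then $O$ would have interior and would equal $X$ by
minimality, which we have just excluded.

Say that two arcs in $Y$ starting at $\infty$ have the same germ if
they share an initial segment. Since there are no small simple closed
curves, arcs with different germs have initial segments which meet
only at $\infty$. We claim that there are only countably many germs.
If there are at least three then $Y$ contains a simple triod. The
sphere contains no uncountable family of disjoint simple triods
\cite{moore}, so $O$ is a countable union of translates of $Y$, and
$Y$ is nonmeagre. Now $Y$ is an orbit of the Polish group of paths in
$G$ starting at the identity, acting through their endpoints. By the
theorem of Effros \cite{effros}, the orbit map onto a nonmeagre orbit
of a Polish group is open. It follows that $Y$ is locally path
connected. If $U$ is a small open neighborhood of $\infty$ in $Y$,
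then the path components of $U\setminus\{\infty\}$ are open in $Y$, so
there are countably many. Different germs enter different path
components, since $U$ contains no simple closed curve. This proves the
claim.

Let $J_1,J_2,\dots$ be arcs representing all the germs, and let $I_n$
be initial segments of $J_1$ which shrink to $\infty$. The closed sets
$\{h\in H:hI_n\subset J_j\}$ cover $H$, so one of them has interior.
Hence there are an arc $J$ starting at $\infty$ and an initial segment
$I$ of $J$ such that $uI\subset J$ for all small $u\in H$. In
particular the stabilizer of the germ of $J$ is open. Move the origin
off $J$ and let $\alpha$ be a continuous argument on
$J\setminus\{\infty\}$. By \eqref{eq:quarter} and connectedness, as in
the proof of Proposition \ref{prop:thin}, we have $|\psi_u|<1/4$ on
$I\setminus\{\infty\}$ for small $u$. This contradicts Corollary
\ref{cor:filter} for the filter generated by the initial segments of
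$J$ with $\infty$ removed.

Part {\bf (c)}: Call $\Sigma\subset G$ {\em tame} if for every
$\eta>0$ we have $\Sigma\subset V_\eta FE$ for some finite
$F\subset G$ and some $E\subset H$ which is equicontinuous at
$\infty$. Finite sets are tame. If $\Sigma$ is tame and $A$ is finite
then $A\Sigma$ is tame, by continuity of conjugation. We claim that
$V\Sigma$ is also tame, where $V=V_{\eps_1/3}$. Let
$\eta\leq\eps_1/3$ and $\Sigma\subset V_\eta FE$, and take a finite
$F'$ with $O=V_\eta F'\infty$. For $f\in F$, each element of
$VV_\eta f$ can be written as $vf'h$ with $v\in V_\eta$, $f'\in F'$
and $h\in H\cap(f')\inv V_{\eps_1}f$. By Corollary \ref{cor:uniform}
the set $E'$ of all such $h$ is equicontinuous at $\infty$. So is
$E'E$, and $V\Sigma\subset V_\eta F'E'E$.

If $G_0$ is coarsely bounded then, since its image is dense, we have
$G=V(AV)^n$ for some finite $A$ and some $n$. Thus $G$ is tame.
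Writing $G=V_{\eps_1}FE$, we get $H=(H\cap V_{\eps_1}F)E$, so all of
$H$ is equicontinuous at $\infty$. For small $t>0$ the number
$\sup_{h\in H}h\cdot t$ is then an $H$-fixed point of $(0,1)$,
contrary to Proposition \ref{prop:nofixed}.
\end{proof}

\begin{corr}
The sphere $S^2$ is not homeomorphic to the universal minimal flow of
any path connected, locally path connected, or Roelcke precompact
group. Nor is it homeomorphic to the coset space of a topological
group by an extremely amenable subgroup.
\end{corr}

\begin{proof}
The path connected and Roelcke precompact cases follow from parts (b)
and (c) of Theorem \ref{thm:main}. In the locally path connected case,
part (b) would make $S^2$ the universal minimal flow of a discrete
group $\Gamma$, whereas $M(\Gamma)$ is a subspace of the totally
disconnected space $\beta\Gamma$. Finally, a compact coset space by an
extremely amenable subgroup maps equivariantly to every flow. It is
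therefore a transitive universal minimal flow, and part (a) applies.
\end{proof}

\begin{remark}
\label{rem:left}
We have not shown that $S^2$ is never a universal minimal flow. The
proofs above show that any example would come from a closed subgroup
$G$ of $\Homeo(S^2)$ which contains no arc, is not coarsely bounded,
and has a comeagre orbit but is not transitive. Its generic stabilizer
would preserve a chain of nowhere dense, nonseparating, spiraling
continua and would satisfy Theorem \ref{thm:equi}. We do not know
whether such a group can exist.
\end{remark}

\end{document}
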